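\documentclass{amsart}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Problem}{Problem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\begin{document}
\title{Isomorphism of finitely generated $p$-groups is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that for every prime $p$ the isomorphism relation on finitely generated $p$-groups is a universal countable Borel equivalence relation. This holds already for amenable $p$-groups, and for $p$-groups of a fixed finite exponent. In both cases it suffices to consider the central extensions of a single group by a cyclic group of order $p$. The proof starts from an arbitrary infinite finitely generated group and makes a free group act on an extension of it by a soluble $p$-group.
\end{abstract}
\maketitle
MSC-Index: 20F50, 03E15, 20E22

\section{Introduction and results}
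Infinite finitely generated periodic groups have been known since the work of Golod \cite{Golod}. They can have finite exponent, by Novikov and Adian \cite{Adian}, and they can be amenable, by Grigorchuk \cite{Gri2, Grip}, who also found continuum many amenable examples. In this paper we determine how difficult it is to classify such groups up to isomorphism.

The difficulty of a classification problem is measured by Borel reducibility. If $E$ and $E'$ are equivalence relations on standard Borel spaces, a \emph{reduction} of $E$ to $E'$ is a Borel map $f$ such that $x\mathrel{E}y$ if and only if $f(x)\mathrel{E'}f(y)$. A Borel equivalence relation is \emph{countable} if its classes are countable. Such a relation is \emph{universal} if every countable Borel equivalence relation reduces to it. Throughout, $F$ denotes the free group on $a$ and $b$, and $2^F$ the space of its subsets. Dougherty, Jackson and Kechris \cite{DJK} showed that the orbit relation of $F$ acting on $2^F$ by left translation is universal.

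A group with $d$ marked generators is given by a normal subgroup of the free group of rank $d$. In this way the marked finitely generated groups form a standard Borel space, on which isomorphism is a countable Borel equivalence relation \cite{Champ}. We say that isomorphism is universal \emph{on a class of groups} if every countable Borel equivalence relation has a reduction to it with values in that class.

Thomas and Veli\v{c}kovi\'c \cite{TV} proved that isomorphism is universal on the class of all finitely generated groups. Their construction uses amalgamated free products and gives no periodic groups. Isomorphism is also known to be weakly universal, that is, to contain a universal subrelation, for soluble groups \cite{Williams} and for Kazhdan groups \cite{TW}. We prove full universality for periodic groups.

\begin{Theo}
\label{thm:main}
Let $p$ be a prime.
\begin{enumerate}
\item Isomorphism is universal on the class of finitely generated amenable $p$-groups.
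\item If $k$ is sufficiently large, isomorphism is universal on the class of finitely generated groups satisfying the law $x^{p^k}=1$.
\end{enumerate}
\end{Theo}

Both parts come from the following construction. It uses no property of the group $Q$ beyond those stated. We write $C_p$ for the cyclic group of order $p$.

\begin{Theo}
\label{thm:ext}
Let $Q$ be an infinite group with $d$ generators, and let $p$ be a prime. There are a group $W$ and a continuous map $x\mapsto G_x$ from $2^F$ to the space of groups with $d+8$ marked generators such that the following hold.
\begin{enumerate}
\item $W$ maps onto $Q$. The kernel is soluble of derived length at most $5$ and has exponent dividing $p^5$.
\item Each $G_x$ has a central subgroup $C_p$ with $G_x/C_p\cong W$.
\item $G_x\cong G_y$ if and only if $y=hx$ for some $h\in F$.
\end{enumerate}
\end{Theo}

In particular, the complexity does not come from the geometry of the groups.

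\begin{Cor}
\label{cor:cayley}
For every prime $p$ there is a locally finite graph $X$ such that isomorphism is universal on the class of amenable $p$-groups which have $X$ as an unlabelled Cayley graph.
\end{Cor}

Using Adian's periodic products we can also remove the normal subgroups.

\begin{Cor}
\label{cor:simple}
There is an odd integer $N$ such that isomorphism is universal on the class of finitely generated simple groups satisfying the law $x^N=1$.
\end{Cor}

The idea of obtaining many groups from central extensions of a wreath product goes back to P.~Hall \cite{Hall}, and the coding of a graph by commutation in a nilpotent group of class $2$ is due to Mekler \cite{Mekler}. For universality one needs in addition a free group of automorphisms which moves the code. We find it in a matrix ring over a group algebra of characteristic $p$. The additive group of this ring has exponent $p$, so the automorphisms have infinite order while the group on which they act remains periodic.

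\section{Proof of Theorem 2}

All wreath products are restricted. If $A\neq 1$ and $H$ is infinite, then every non-trivial element of $A\wr H$ has infinitely many conjugates. For an element of the base group one conjugates by elements of $H$. For any other element one conjugates by elements of the base group supported at a single point. Hence $A\wr H$ has trivial centre and no non-trivial finite normal subgroup.

Put $Q_1=C_p\wr Q$, and let $R=\F_p[Q_1]$ be its group algebra.

\begin{Lem}
\label{lem:trans}
The algebra $R$ contains an element $t$ which is transcendental over $\F_p$.
\end{Lem}
\begin{proof}
Let $A$ be a finite symmetric generating set of $Q$. Write the base group of $Q_1$ additively, with basis $(\delta_q)_{q\in Q}$, and let $z\in Q_1$ be the element $(\delta_1,1)$. Put
\[
t=\sum_{s\in A}zs.
\]
For $s_1,\ldots,s_n\in A$ and $q_i=s_1\cdots s_i$ we have
\[
zs_1\,zs_2\cdots zs_n=(\delta_{q_0}+\dots+\delta_{q_{n-1}},\,q_n).
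\]
Since $Q$ is infinite, we can choose the $s_i$ so that $q_n$ has word length $n$. Call the resulting element $g$.

Any sequence of $n$ letters giving $g$ is geodesic in $Q$. Its $i$-th partial product, for $i<n$, is therefore the unique element of length $i$ in the support of the first coordinate of $g$. So there is only one such sequence, and $g$ has coefficient $1$ in $t^n$. As $q_n$ has length $n$, the element $g$ does not occur in $t^m$ for $m<n$. Thus the powers of $t$ are linearly independent.
\end{proof}

\begin{Lem}
\label{lem:action}
There are a group $\Lambda$ with $d+6$ generators, an action $h\mapsto\varphi_h$ of $F$ on $\Lambda$ by automorphisms, and an elementary abelian $p$-subgroup $V\leq\Lambda$ with the following properties.
\begin{enumerate}
\item $\Lambda$ maps onto $Q$, and the kernel has a normal series with three elementary abelian $p$-factors.
\item $\Lambda$ has no non-trivial finite normal subgroup.
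\item $V$ has a basis $(v_{g,j})_{g\in F,\,j\in\N}$ with $\varphi_h(v_{g,j})=v_{hg,j}$.
\end{enumerate}
\end{Lem}
\begin{proof}
By Lemma~\ref{lem:trans}, $R$ contains a polynomial ring $\F_p[t]$. Let $U^+$ and $U^-$ be the groups of upper and lower unitriangular $2\times2$ matrices whose off-diagonal entry lies in $t\F_p[t]$. A non-trivial element of $U^+$ sends every column $(f_1,f_2)^T$ with $\deg f_1<\deg f_2$ to a column with $\deg f_1>\deg f_2$, and a non-trivial element of $U^-$ does the opposite. By the ping-pong lemma these two infinite groups generate their free product. This contains a free group of rank $2$, so we may regard $F$ as a subgroup of $\mathrm{SL}_2(\F_p[t])$.

Let $Q_1$ act on the additive group of the matrix ring $M_2(R)$ by multiplying all entries from the left. Put
\[
Q_2=M_2(R)\rtimes Q_1,\qquad \Lambda=C_p\wr Q_2.
\]
The module $M_2(R)$ is free of rank $4$, so $Q_1$, $Q_2$ and $\Lambda$ are generated by $d+1$, $d+5$ and $d+6$ elements, respectively. Property (1) is clear, and (2) holds because $Q_2$ is infinite.

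Right multiplication by a matrix commutes with the action of $Q_1$. Hence
\[
\varphi_h(m,q)=(mh^{-1},q)
\]
defines an action of $F$ on $Q_2$ by automorphisms. It extends to $\Lambda$ by permuting the basis of the base group accordingly.

Consider the elements $e_{g,j}=(t^jg^{-1},1)$ of $Q_2$. They are pairwise distinct, since the determinant $t^{2j}$ determines $j$, and then the matrix determines $g$. They satisfy $\varphi_h(e_{g,j})=e_{hg,j}$. Let $v_{g,j}$ be the basis vector of the base group of $\Lambda$ indexed by $e_{g,j}$, and let $V$ be the span of these vectors.
\end{proof}

We next code subsets of $F$ by subsets of $V$, in a way that every automorphism of $\Lambda$ has to respect.

\begin{Lem}
\label{lem:code}
There is a continuous map $x\mapsto S_x$ from $2^F$ to the space of subsets of $\Lambda\setminus\{1\}$ such that each $S_x$ is non-empty and closed under inversion, and the following hold.
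\begin{enumerate}
\item $\varphi_h(S_x)=S_{hx}$ for all $h\in F$.
\item If some automorphism of $\Lambda$ maps $S_x$ onto $S_y$, then $y=hx$ for some $h\in F$.
\end{enumerate}
\end{Lem}
\begin{proof}
We first define a graph $\Delta_x$. Let $T$ be the Cayley tree of $F$ with every edge divided into three edges. For each $g\in F$ attach
\begin{itemize}
\item a cycle of length $4$ at the neighbour of $g$ on the path from $g$ to $ga$,
\item a cycle of length $5$ at the neighbour of $g$ on the path from $g$ to $gb$,
\item a cycle of length $6$ at $g$, provided that $g\in x$.
\end{itemize}
Each cycle meets the rest of the graph in one vertex. The graph $\Delta_x$ has no triangles, and all its vertices have degree at least $2$. We name the vertices belonging to $g$ by pairs $(g,j)$ with $0\leq j\leq16$, in the same way for all $g$ and $x$. Five of these pairs are unused when $g\notin x$. Then $(g,j)\mapsto(hg,j)$ is an isomorphism from $\Delta_x$ to $\Delta_{hx}$.

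Conversely, suppose that $\Delta_x\cong\Delta_y$. The edges of $T$ are the edges lying on no cycle, and the elements of $F$ are the vertices of degree $4$ in $T$. The cycles of lengths $4$ and $5$ determine the labels and directions of the edges of the Cayley tree. So the isomorphism acts on $F$ as left translation by some $h$, and the cycles of length $6$ show that $y=hx$.

Write $V$ additively. Let $\mathcal P_x$ consist of the subgroups $\langle v_i\rangle$, where $i$ is a vertex of $\Delta_x$, and $\langle v_i+v_j\rangle$, where $\{i,j\}$ is an edge of $\Delta_x$. Let $S_x$ be the set of non-trivial elements of these subgroups. Whether a given element of $\Lambda$ lies in $S_x$ depends on at most one coordinate of $x$, so the map is continuous. Property (1) follows from Lemma~\ref{lem:action}(3).

Call three distinct members of $\mathcal P_x$ \emph{collinear} if they generate a group of order $p^2$. We claim that the collinear triples are exactly
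\[
\langle v_i\rangle,\quad\langle v_j\rangle,\quad\langle v_i+v_j\rangle,
\]
where $\{i,j\}$ is an edge. Indeed, the generators of a collinear triple satisfy a linear relation with three non-zero coefficients. So every basis vector occurring in one of them occurs in at least two. This is impossible for three vertices. For two vertices and an edge it gives the stated triple. It is impossible for one vertex and two edges, since at least two vertices lie on just one of the two edges. For three edges it would give a triangle. This proves the claim.

It follows that the members of $\mathcal P_x$ coming from vertices are those lying in at least two collinear triples. Two vertices are adjacent if and only if they lie in a common triple. Thus $\mathcal P_x$ and its collinear triples determine $\Delta_x$.

Finally, $\mathcal P_x$ is the set of all subgroups of order $p$ contained in $S_x\cup\{1\}$. An automorphism mapping $S_x$ onto $S_y$ therefore maps $\mathcal P_x$ onto $\mathcal P_y$, and it preserves collinearity. Hence $\Delta_x\cong\Delta_y$, which gives (2).
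\end{proof}

Let $K$ be the group of upper unitriangular $3\times3$ matrices over $\F_p$. Its centre is its derived subgroup $K'$, and every element outside $K'$ has a centralizer of index $p$. Let $\chi_1,\chi_2:K\to\F_p$ be the two entries just above the diagonal. They are homomorphisms and identify $K/K'$ with $\F_p^2$. We put
\[
W=K\wr\Lambda=B\rtimes\Lambda,
\]
where $B$ is the group of finitely supported functions $\Lambda\to K$ and $(\mu f)(\lambda)=f(\mu^{-1}\lambda)$. Since $B$ has class $2$ and exponent dividing $p^2$, part (1) of the theorem follows from Lemma~\ref{lem:action}(1).

For $\lambda\in\Lambda$ let
\[
L_\lambda=\{f\in B: f(\mu)\in K'\mbox{ for all }\mu\neq\lambda\}.
\]
The next lemma is a variant of a standard fact about wreath products (see \cite{Neumann}). We give the proof for the case we need.

\begin{Lem}
\label{lem:aut}
For every automorphism $\theta$ of $W$ there are an automorphism $\psi$ of $\Lambda$ and an element $c\in\Lambda$ such that $\theta(L_\lambda)=L_{c\psi(\lambda)}$ for all $\lambda\in\Lambda$.
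\end{Lem}
\begin{proof}
The group $M=\theta(B)$ is normal in $W$ and nilpotent of class $2$. Suppose that its image in $\Lambda$ is non-trivial. By Lemma~\ref{lem:action}(2) this image is infinite.

The module $B/B'$ is $\F_p[\Lambda]^2$, in which every non-zero element has a finite stabilizer in $\Lambda$. Starting with any $f\in B\setminus B'$, we can therefore choose $m_1,m_2,m_3\in M$ one after the other so that
\[
[[[f,m_1],m_2],m_3]\notin B'.
\]
But $[f,m_1]\in M$, so this commutator is trivial. This contradiction shows that $\theta(B)\leq B$. The same applies to $\theta^{-1}$, so $\theta(B)=B$, and $\theta$ induces an automorphism $\bar\theta$ of $\Lambda$.

The centralizer in $B$ of an element $f$ has index $p^r$, where $r$ is the number of $\lambda$ with $f(\lambda)\notin K'$. If $f\in L_\lambda\setminus B'$ and $f'\in L_\mu\setminus B'$ with $\lambda\neq\mu$, then the centralizer of $ff'$ has index $p^2$. Hence the $L_\lambda$ are exactly the maximal ones among the subgroups of $B$ all of whose elements have centralizer of index at most $p$ in $B$.

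So $\theta(L_\lambda)=L_{\pi(\lambda)}$ for a permutation $\pi$ of $\Lambda$. Conjugation by an element of $W$ with image $\mu\in\Lambda$ maps $L_\lambda$ to $L_{\mu\lambda}$, which gives $\pi(\mu\lambda)=\bar\theta(\mu)\pi(\lambda)$. The lemma follows with $c=\pi(1)$ and $\psi(\lambda)=c^{-1}\bar\theta(\lambda)c$.
\end{proof}

We can now define the groups $G_x$. For $f,f'\in B$ put
\[
\beta_x(f,f')=\sum_{\lambda^{-1}\mu\in S_x}\chi_1(f(\lambda))\,\chi_2(f'(\mu)).
\]
Only finitely many terms are non-zero. The map $\beta_x$ is a homomorphism in each variable, so
\[
(f,u)(f',u')=(ff',\,u+u'+\beta_x(f,f'))
\]
defines a group $N_x$ on the set $B\times\F_p$. As $\beta_x$ is invariant under $\Lambda$, this group acts on $N_x$ by $\mu(f,u)=(\mu f,u)$. Put
\[
G_x=N_x\rtimes\Lambda.
\]
The subgroup $C=\{1\}\times\F_p$ is central and $G_x/C=W$. This proves part (2).

Let $\lambda\neq\mu$, $f\in L_\lambda$ and $f'\in L_\mu$. Then $f$ and $f'$ commute in $B$, and the commutator of any two lifts is the element $\beta_x(f,f')-\beta_x(f',f)$ of $C$. Since $S_x$ is closed under inversion, this element is $0$ if $\lambda^{-1}\mu\notin S_x$, and otherwise it equals
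\[
\chi_1(f(\lambda))\chi_2(f'(\mu))-\chi_1(f'(\mu))\chi_2(f(\lambda)).
\]
The last expression is non-zero for suitable $f$ and $f'$. Writing $\widetilde L_\lambda$ for the preimage of $L_\lambda$ in $G_x$, we obtain for $\lambda\neq\mu$
\begin{equation}
\label{eq:comm}
[\widetilde L_\lambda,\widetilde L_\mu]\neq1\quad\Longleftrightarrow\quad\lambda^{-1}\mu\in S_x.
\end{equation}

Mark $G_x$ by the $d+6$ generators of $\Lambda$ and the elements $(f_1,0)$, $(f_2,0)$, where $f_1,f_2$ generate the copy of $K$ supported at $1\in\Lambda$. These elements generate a subgroup which maps onto $W$. It contains $C$ by (\ref{eq:comm}), because $S_x$ is non-empty, so it is all of $G_x$. Evaluating a fixed word in the generators requires only finitely many tests for membership in $S_x$. Hence $x\mapsto G_x$ is continuous.

It remains to prove part (3). If $y=hx$, then $\varphi_h(S_x)=S_y$, and
\[
((f,u),\lambda)\longmapsto((f\circ\varphi_h^{-1},u),\varphi_h(\lambda))
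\]
is an isomorphism from $G_x$ to $G_y$.

Conversely, suppose that $G_x\cong G_y$. Since $W$ has trivial centre, $C$ is the centre of both groups, so the isomorphism induces an automorphism $\theta$ of $W$. Take $c$ and $\psi$ from Lemma~\ref{lem:aut}. For $\mu\neq1$ the isomorphism carries $\widetilde L_1$ and $\widetilde L_\mu$ to the preimages of $L_c$ and $L_{c\psi(\mu)}$ in $G_y$. By (\ref{eq:comm}), we have $\mu\in S_x$ if and only if $\psi(\mu)\in S_y$. Lemma~\ref{lem:code}(2) now gives $y=hx$ for some $h\in F$, and Theorem~\ref{thm:ext} is proved.

\section{Proofs of the other statements}

By Theorem~\ref{thm:ext}(3), the map $x\mapsto G_x$ reduces the translation relation on $2^F$ to isomorphism. So isomorphism is universal on every class which contains all the groups $G_x$ for one choice of $Q$.

For Theorem~\ref{thm:main}(1), let $Q$ be an infinite finitely generated $p$-group of subexponential growth. Grigorchuk constructed such groups for $p=2$ in \cite{Gri2} and for all primes in \cite{Grip}. The group $Q$ is amenable, and $G_x$ maps onto $Q$ with a kernel which is a soluble $p$-group. Hence $G_x$ is an amenable $p$-group.

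For part (2), choose $e$ such that the free Burnside group $Q=B(2,p^e)$ is infinite. This is possible by Novikov and Adian \cite{Adian} if $p$ is odd, and by Ivanov \cite{Ivanov} if $p=2$. Then $G_x$ is generated by ten elements and has exponent dividing $p^{e+6}$. So the statement holds for all $k\geq e+6$.

To prove Corollary~\ref{cor:cayley}, take the groups used for part (1). Let $A$ be a finite symmetric generating set of $W$ containing $1$. Generate $G_x$ by all non-trivial elements of the preimage of $A$. Two distinct elements of $G_x$ are then adjacent if and only if their images in $W$ are equal or adjacent. The Cayley graph is thus obtained from that of $W$ by replacing each vertex by a complete graph on $p$ vertices, and each edge by a complete bipartite graph. It does not depend on $x$.

For Corollary~\ref{cor:simple} we use the following results on periodic products. Let $n\geq1003$ be odd, and let $A_1,A_2$ be non-trivial groups without involutions.
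\begin{enumerate}
\item[(a)] The free product $A_1*A_2$ has a unique normal subgroup $D$ with these three properties: $D$ meets both factors trivially; $D$ is the normal closure of a set of $n$-th powers; and every element of $P=(A_1*A_2)/D$ which is not conjugate into a factor has order dividing $n$. The group $P$ is the $n$-periodic product of $A_1$ and $A_2$ \cite{AdianProd, AA}.
\item[(b)] If each factor is generated by its $n$-th powers, then $P$ is simple \cite{AdianSimple}.
\item[(c)] A non-cyclic subgroup of $P$ which is not conjugate into a factor contains a copy of $B(2,n)$ \cite{AA}.
\end{enumerate}

Let $p$ be odd, take the groups $G_x$ of exponent dividing $p^k$ constructed above, and fix an odd $n\geq1003$ prime to $p$. Let $P_x$ be the $n$-periodic product of $G_x$ and $C_p$. It is finitely generated, has exponent dividing $N=np^k$ by (a), and is simple by (b). The conditions in (a) quantify only over words, so they define a Borel set of pairs consisting of a point $x$ and a marked group. By uniqueness this set is the graph of $x\mapsto P_x$, which is therefore a Borel map. Uniqueness also shows that $G_x\cong G_y$ implies $P_x\cong P_y$.

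Conversely, let $\alpha:P_x\to P_y$ be an isomorphism. By (c), an infinite $p$-subgroup of $P_y$ is conjugate into $G_y$. After composing with an inner automorphism we may thus assume that $\alpha(G_x)\leq G_y$. Applying (c) in $P_x$, we find $g\in P_x$ with
\[
G_x\leq\alpha^{-1}(G_y)\leq g^{-1}G_xg.
\]
Since $g$ has finite order, $G_x\leq g^{-1}G_xg$ forces equality. Hence $\alpha(G_x)=G_y$. So $x\mapsto P_x$ is again a reduction, and the corollary follows.

\section{Problems}

Each layer of our construction multiplies the exponent, so the method does not reach Burnside varieties of prime exponent.

\begin{Problem}
Let $p$ be a large prime. Is isomorphism universal on the class of finitely generated groups of exponent $p$?
\end{Problem}

The groups $G_x$ have exponential growth, as they map onto $C_p\wr Q$ with $Q$ infinite. This wreath product is essential in Lemma~\ref{lem:trans}.

\begin{Problem}
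Is isomorphism universal on the class of groups of intermediate growth?
\end{Problem}

Finally, our theorems concern the classification of periodic groups, and not the orbit relations of their actions. The free group in our proof acts by automorphisms and is not a subgroup of $G_x$. The following question, considered by Thomas \cite{Thomas}, is therefore not settled here.

\begin{Problem}
Is there a countable group without non-abelian free subgroups which has a Borel action with universal orbit relation? Can such a group be periodic?
\end{Problem}

\begin{thebibliography}{99}
\bibitem{Adian} S. I. Adian, \emph{The Burnside problem and identities in groups}, Springer, Berlin, 1979.
\bibitem{AdianProd} S. I. Adian, Periodic products of groups, \emph{Trudy Mat. Inst. Steklov} \textbf{142} (1976).
\bibitem{AdianSimple} S. I. Adian, On the simplicity of periodic products of groups, \emph{Dokl. Akad. Nauk SSSR} \textbf{241} (1978).
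\bibitem{AA} S. I. Adian, V. S. Atabekyan, Characteristic properties and uniform non-amenability of $n$-periodic products of groups, \emph{Izv. Math.} \textbf{79} (2015).
\bibitem{Champ} C. Champetier, L'espace des groupes de type fini, \emph{Topology} \textbf{39} (2000).
\bibitem{DJK} R. Dougherty, S. Jackson, A. S. Kechris, The structure of hyperfinite Borel equivalence relations, \emph{Trans. Amer. Math. Soc.} \textbf{341} (1994).
\bibitem{Golod} E. S. Golod, On nil-algebras and finitely approximable $p$-groups, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{28} (1964).
\bibitem{Gri2} R. I. Grigorchuk, Degrees of growth of finitely generated groups and the theory of invariant means, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{48} (1984).
\bibitem{Grip} R. I. Grigorchuk, Degrees of growth of $p$-groups and torsion-free groups, \emph{Mat. Sb.} \textbf{126} (1985).
\bibitem{Hall} P. Hall, Finiteness conditions for soluble groups, \emph{Proc. London Math. Soc.} (3) \textbf{4} (1954).
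\bibitem{Ivanov} S. V. Ivanov, The free Burnside groups of sufficiently large exponents, \emph{Internat. J. Algebra Comput.} \textbf{4} (1994).
\bibitem{Mekler} A. H. Mekler, Stability of nilpotent groups of class 2 and prime exponent, \emph{J. Symbolic Logic} \textbf{46} (1981).
\bibitem{Neumann} P. M. Neumann, On the structure of standard wreath products of groups, \emph{Math. Z.} \textbf{84} (1964).
\bibitem{Thomas} S. Thomas, Universal Borel actions of countable groups, \emph{Groups Geom. Dyn.} \textbf{6} (2012).
\bibitem{TV} S. Thomas, B. Veli\v{c}kovi\'c, On the complexity of the isomorphism relation for finitely generated groups, \emph{J. Algebra} \textbf{217} (1999).
\bibitem{TW} S. Thomas, J. Williams, The bi-embeddability relation for finitely generated groups II, \emph{Arch. Math. Logic} \textbf{55} (2016).
\bibitem{Williams} J. Williams, Isomorphism of finitely generated solvable groups is weakly universal, \emph{J. Pure Appl. Algebra} \textbf{219} (2015).
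\end{thebibliography}
\end{document}
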